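\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{exmp}[subsubsection]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cH}{\mathcal H}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Orb}{\mathrm{O}}
\newcommand{\TO}{\mathrm{TO}}
\newcommand{\elp}{\mathrm{ell}}
\newcommand{\uc}{\mathrm{sc}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Lef}{\mathrm{Lef}}
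\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{The Lefschetz number formula for Shimura varieties of abelian type for all powers of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kottwitz's formula expresses the Lefschetz number of a Hecke operator $f^p$, twisted by the $m$-th power of Frobenius, on the compactly supported cohomology of a Shimura variety through elliptic terms of stable trace formulas. Lee (Hodge type) and Kisin, Shin and Zhu (abelian type) proved it for $m$ beyond an unspecified bound $m(f^p)$. For Shimura varieties of abelian type with hyperspecial level at $p$, we prove a formula valid for every $m\geq1$. It contains explicit non-elliptic terms. From it we obtain an explicit value of $m(f^p)$. If the group has no coroot defined over $\Q$, we show that $m(f^p)=1$ always works. If it has one, and its center has the same rank over $\Q$ and $\R$, we show that our value is asymptotically optimal.
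\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of the main results}

Let $(G,X)$ be a Shimura datum, $p$ a prime, and $K=K_pK^p\subset G(\A_f)$ a compact open subgroup with $K_p$ hyperspecial and $K^p$ sufficiently small. Let $\xi$ be an algebraic representation of $G$ that defines an $l$-adic sheaf $\mathscr F_K$ on $Sh_K(G,X)$, with $l\neq p$. We identify $\overline{\Q}_l$ with $\C$. Choose a prime $\wp$ of the reflex field above $p$, with residue field $\mathbb F_q$ and geometric Frobenius $\Phi$. For $f^p\in\cH(G(\A_f^p)/\!\!/K^p)$ and $m\geq1$, put
\[\Lef(m,f^p):=\sum_i(-1)^i\tr\bigl(\Phi^m\times f^p\,|\,H^i_c(Sh_K(G,X)_{\overline{\Q}},\mathscr F_K)\bigr).\]
The formula conjectured by Kottwitz \cite{Kot90} reads
\begin{equation}\label{eq:K}
\Lef(m,f^p)=\sum_{\underline H\in\mathscr E_{\elp}(G)}\iota(G,\underline H)\,\ST^{H_1}_{\elp}(f^{H_1}).
\end{equation}
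Here $\underline H$ runs through the elliptic endoscopic data of $G$, the group $H_1$ is a $z$-extension of the endoscopic group, and $f^{H_1}$ is a test function depending on $f^p$, $m$ and $\xi$.

For $m$ at least some bound $m(f^p)$, the identity \eqref{eq:K} was proved by Kottwitz \cite{Kot90}, \cite{Kot92a} in PEL types $A$ and $C$, by Lee \cite{Lee18} in Hodge type, and by Kisin, Shin and Zhu \cite[Thm.~1]{KSZ21} in abelian type. The restriction on $m$ comes from Deligne's conjecture \cite{Fuj97}, \cite{Var07}. Lee shows that $m(f^p)=1$ works if $G^{\ad}$ is anisotropic or $f^p$ is the identity. In general, \cite{Var07} gives a bound in terms of the ramification of a compactification of the Hecke correspondence, and gives no formula below that bound.

We determine both the formula for small $m$ and the range of validity of \eqref{eq:K}. Write $f^{H_1}=f^{H_1,\infty}f^{H_1}_\infty$. As we recall in \S\ref{subsec:test}, one has
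\begin{equation}\label{eq:ell}
\ST^{H_1}_{\elp}(f^{H_1})=\tau_H\sum_{\gamma\ \R\text{-elliptic}}|\Stab(\gamma)|^{-1}\,\SO_\gamma(f^{H_1,\infty})\,\frac{\Theta(\gamma)}{v(I_\gamma)}.
\end{equation}
The sum is over stable classes in $H_1(\Q)$ modulo a central subgroup, and $\Stab(\gamma)$ is the stabilizer in that subgroup. The number $\tau_H$ is a positive constant, $\Theta$ is a linear combination of characters of finite-dimensional representations of $H_1(\R)$, and $v(I_\gamma)$ is the signed volume of the compact real form of the centralizer $I_\gamma$.

The summand makes sense for some non-elliptic classes too. Let $a(\gamma)$ be the dimension of the maximal $\Q$-split central torus of $I_\gamma\cap H_1^{\mathrm{der}}$. We call $\gamma$ a \emph{boundary class} if $a(\gamma)>0$ and this group has a maximal torus over $\R$, of split rank $a(\gamma)$, that carries $a(\gamma)$ mutually orthogonal real roots $\beta$ of $H_1$ with
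\begin{equation}\label{eq:bdry}
0<\beta(\gamma)<1,\qquad v_p(\beta(\gamma))>0.
\end{equation}
The numbers $\beta(\gamma)$ are automatically rational (\S\ref{subsec:cusp}). With $\pi=3.14\ldots$, we set
\[\ST^{H_1}_{\partial}(f^{H_1}):=\tau_H\sum_{\gamma\text{ boundary}}(-\pi)^{a(\gamma)}\,|\Stab(\gamma)|^{-1}\,\SO_\gamma(f^{H_1,\infty})\,\frac{\Theta(\gamma)}{v(I_\gamma)}.\]
This is a finite sum.

\begin{thm}\label{thm:A}
Let $(G,X)$ be of abelian type. For every $f^p\in\cH(G(\A_f^p)/\!\!/K^p)$ and every $m\geq1$,
\[\Lef(m,f^p)=\sum_{\underline H\in\mathscr E_{\elp}(G)}\iota(G,\underline H)\Bigl(\ST^{H_1}_{\elp}(f^{H_1})+\ST^{H_1}_{\partial}(f^{H_1})\Bigr).\]
\end{thm}

No condition is imposed on the derived group or on the center of $G$.

Let $N(f^p)$ be the least positive integer $N$ such that, for every $g$ in the support of $f^p$ and every prime $v\neq p$, the eigenvalues of $N\Ad(g_v)$ are integral over $\Z_v$. A \emph{rational coroot} of $G$ is a cocharacter $\Gm\to G$ defined over $\Q$ which is a coroot of some maximal torus of $G_{\overline\Q}$.

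\begin{thm}\label{thm:B}
Let $(G,X)$ be of abelian type.

(1) The identity \eqref{eq:K} holds whenever $q^m>N(f^p)$.

(2) If $G$ has no rational coroot, \eqref{eq:K} holds for all $f^p$ and all $m\geq1$.

(3) Suppose that $G$ has a rational coroot, that $Z(G)$ has the same rank over $\Q$ and $\R$, and that $\xi$ is trivial. Then for infinitely many $m$ there are $K^p$ and $f^p$, with $N(f^p)\leq(q^{m/2}+1)^2$, for which \eqref{eq:K} is false.
\end{thm}

A rational coroot lies in a $\Q$-simple factor that is both isotropic and absolutely simple. So (2) covers all compact Shimura varieties of abelian type. It also covers many non-compact ones, such as the Hilbert--Siegel varieties over any totally real field other than $\Q$. By (3), the condition in (1) cannot be weakened to $q^m>cN(f^p)$ with a constant $c<1$, for any group as in (3).

\begin{exmp}
Let $G=\mathrm{GL}_2$, let $\xi$ be trivial, and let $f^p$ be the Hecke operator $T_N$ of level one, with $p\nmid N$. Then $N(f^p)=N$ and $\Theta=2\pi$. Up to a central factor fixed by the sign conventions, the boundary classes that contribute are $\pm\mathrm{diag}(p^mb,a)$ with $ab=N$ and $a>p^mb>0$. Each has orbital integral $a-p^mb$ and $v(I_\gamma)=(2\pi)^2$. Hence
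\[\ST_\partial=-\sum_{ab=N,\ a>p^mb}(a-p^mb),\]
and \eqref{eq:K} fails exactly when $p^m<N$. Since $\Lef(m,T_N)=p^m\sum_{b\mid N}b$, the elliptic part equals $\sum_{ab=N}\max(a,p^mb)$. For $m=1$ this is the Kronecker--Hurwitz class number relation.
\end{exmp}

\subsection{Strategy of proof}

We do not compute local terms on a compactification. By an \emph{exponential polynomial} we mean a function $m\mapsto\sum_iP_i(m)\lambda_i^m$ on the positive integers, where the $P_i$ are polynomials and $\lambda_i\in\C^\times$. Such a function is determined by its values for large $m$. The Lefschetz number is an exponential polynomial, and $\ST_\partial$ vanishes for large $m$. So Theorem \ref{thm:A} follows from \cite{KSZ21} once we know that each $\ST_{\elp}^{H_1}+\ST_\partial^{H_1}$ is an exponential polynomial. We prove this for every Shimura datum (Theorem \ref{thm:exp}), in two steps.

First, we sum the topological trace formula of Goresky, Kottwitz and MacPherson over the pure inner forms that are trivial at all finite places. The result is a stable distribution which is also a trace on a finite-dimensional space (Section \ref{sec:top}).

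Secondly, we take an alternating sum of these distributions over the Levi subgroups of $H_1$, with cut-offs that do not depend on $m$. This sum is an exponential polynomial. The weight that it gives to a stable class is a sum over parabolic subgroups, which we evaluate in Section \ref{sec:comb}. Because the Hodge cocharacter is minuscule, only the elliptic classes and the boundary classes survive.

Theorem \ref{thm:B} is proved in Section \ref{sec:van}. The difficulty in (3) is that different endoscopic groups could cancel each other. We exclude this by reversing the stabilization for one well-chosen class.

\subsection{Some further comments}

For modular curves, the local terms at the cusps were computed by Langlands \cite{Lan73}. The idea of expressing the elliptic terms through truncated traces on Levi subgroups appears, for large $m$, in the work of Laumon \cite{Lau97} and of Weissauer \cite[Ch.~2]{Wei09} on $\mathrm{GSp}_4$; Weissauer uses the topological trace formula for this. Comparing exponential sums in order to pass from large $m$ to all $m$ is a familiar device for intersection cohomology \cite[Ch.~7]{Mor10}.

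Summing over inner forms that agree at the finite places is the idea behind Arthur's $K$-groups \cite{Art99}. Stable forms of the $L^2$-Lefschetz formula are due to Kottwitz (unpublished, see \cite[Ch.~5]{Mor10}) and to Peng \cite{Pen19}. The sum in Section \ref{sec:comb} is a relative of the sums of discrete series constants studied in \cite{GKM97} and \cite{EMR22}. We do not use these stabilizations or identities, nor Arthur's stable trace formula.

In Hodge type, the right-hand side of \eqref{eq:K} equals the sum of the naive local terms over the fixed points in the special fiber, for every $m\geq 1$ \cite[\S\S6--7]{Lee18}. Thus Theorem \ref{thm:A} computes the difference between the true Lefschetz number and the naive one.

The hypothesis of abelian type enters only through the validity of \eqref{eq:K} for large $m$. Both theorems hold for any Shimura datum for which that is known. We do not prove it in any new case, and we do not treat bad reduction.

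\medskip
\noindent\textbf{Notations.} We put $\Gamma=\mathrm{Gal}(\overline\Q/\Q)$ and define $n$ by $p^n=q^m$. For a connected reductive $\Q$-group $I$, we write $A_I$ for its maximal $\Q$-split central torus, $X^*(I)_\Q$ for its group of $\Q$-rational characters, $\rk I$ for its absolute rank, and $\tau(I)$ for its Tamagawa number. We call $I$ \emph{cuspidal} if $(I/A_I)_\R$ has an anisotropic maximal torus. The Kottwitz sign \cite{Kot83} is denoted by $e(\cdot)$.

\section{Preliminaries: measures, cuspidal classes and test functions}

\subsection{Measures}

Let $I$ be a connected reductive $\Q$-group such that $I^{\ad}_\R$ has an anisotropic maximal torus. Factor the Tamagawa measure of $I(\A)$ as $di_f\,di_\infty$, and write $di_\infty=|\omega|$ for an invariant form $\omega$ of top degree on $I_\C$. Then $|\omega|$ defines a Haar measure on every real form of $I_\C$. Let $\bar I$ be the inner form of $I_\R$ with compact adjoint group, and let $I^c$ be the compact real form of $I_\C$ (with compact center). We put
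\[v(I):=e(\bar I)\vol(I^c).\]
The group $A_I(\R)^0$ carries the measure $\prod d\log\chi_i$, where $(\chi_i)$ is a basis of $X^*(I)_\Q$.

\begin{lem}\label{lem:vol}
Let $I$ be cuspidal and let $T\subset I_\R$ be an elliptic maximal torus. Then $X^*(I)_\Q$ is the group of characters of $T$ defined over $\R$, and
\[\frac{|H^1(\R,T)|}{\vol(\bar I(\R)/A_I(\R)^0)}=\frac{2^{\rk I}\,(\pi/2)^{\dim A_I}}{\vol(I^c)}.\]
\end{lem}

\begin{proof}
A real character of $T$ is trivial on the anisotropic torus $T\cap I^{\mathrm{der}}$, so it extends to $I$. By cuspidality a multiple of it is $\Q$-rational, and hence so is the character itself.

The quotients $\bar I(\R)/T(\R)$ and $I^c/T^c$ are the same flag manifold with the same measure. So the formula reduces to the corresponding statement for the real torus $T$. Both sides are multiplicative, and $T$ is a product of copies of $\Gm$, $\mathrm U(1)$ and $\Res_{\C/\R}\Gm$. Take for $\omega$ the wedge product of the forms $d\log\chi$ over a basis of $X^*(T)$. In the three cases both sides are then equal to $1/2$, $1/\pi$ and $1/(2\pi)$ respectively.
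\end{proof}

Let $L$ be a connected reductive $\Q$-group with simply connected derived group, and let $\gamma\in L(\Q)$ be semisimple. Its centralizer $I=L_\gamma$ is connected. For a function $f$ on $L(\A_f)$ we put $\SO_\gamma(f)=\sum_{\gamma'}e(\gamma')\Orb_{\gamma'}(f)$. Here $\gamma'$ runs through the $L(\A_f)$-classes in the stable class of $\gamma$, the sign $e(\gamma')$ is the product of the local Kottwitz signs of the centralizer, and the measures on centralizers are transported from $di_f$. The ratio $\SO_\gamma(f)/v(I)$ does not depend on how the Tamagawa measure is factored.

For a Levi subgroup $M\subset L$, let $f_M$ be the normalized constant term, and put $D^L_M(\gamma)=\det(1-\Ad\gamma\,|\,\mathfrak l/\mathfrak m)$. If $I\subset M$, descent and the product formula give
\begin{equation}\label{eq:descent}
\Orb^L_\gamma(f)=|D^L_M(\gamma)|_\infty^{1/2}\,\Orb^M_\gamma(f_M),\qquad \SO^L_\gamma(f)=|D^L_M(\gamma)|_\infty^{1/2}\,\SO^M_\gamma(f_M).
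\end{equation}
The second identity uses the injectivity of $H^1(\Q_v,M)\to H^1(\Q_v,L)$.

\subsection{Cuspidal classes}\label{subsec:cusp}

Fix $\underline H=(H,\mathfrak H,s,\eta)\in\mathscr E_\elp(G)$ and a $z$-pair $(H_1,\eta_1)$. Let $Z_1=\ker(H_1\to H)$, and let $\lambda$ be the associated character of $Z_1(\A)/Z_1(\Q)$. We assume that $\underline H$ is unramified at $p$ and that the elliptic maximal tori of $G_\R$ come from $H_\R$, since otherwise $f^{H_1}=0$ by definition. We take the $z$-pair unramified at $p$. To arrange this, choose $Z_1$ split by the splitting field of $H$, and twist $\eta_1$ by a suitable automorphic character of $H_1/H_1^{\mathrm{der}}$.

Write $H^{\uc}=H_1^{\mathrm{der}}$, $Z=Z(H_1)$, and $\det:H_1\to D:=H_1/H^{\uc}$. For a subgroup $J\subset H_1$ put $J^\flat=J\cap H^{\uc}$. Set
\[H_1(\R)_+=Z(\R)H^{\uc}(\R),\qquad D(\Q)_+=D(\Q)\cap\det Z(\R).\]
The elliptic maximal tori of $H^{\ad}(\R)$ are compact and connected, so $H_1(\R)_+$ contains all elliptic elements.

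Fix a Borel subgroup of $H_1$ and a maximal torus $T_0$ in it, both over $\Q$. For a parabolic subgroup $P=LN_P$ put
\[\fa_P=\fa_L=X_*(A_{L^\flat})\otimes\R=\mathrm{Hom}(X^*(L/Z)_\Q,\R).\]
The Killing form makes this a Euclidean space. For $\gamma\in L(\Q)$ and $x\in L(\A_f^p)$ define $Y(\gamma),\nu(\gamma),Y^p(x)\in\fa_L$ by
\[\langle\chi,Y(\gamma)\rangle=\log|\chi(\gamma)|_\infty,\quad \langle\chi,\nu(\gamma)\rangle=\frac{v_p(\chi(\gamma))}{n},\quad \langle\chi,Y^p(x)\rangle=-\log|\chi(x)|_{\A_f^p}.\]
The product formula gives
\begin{equation}\label{eq:product}
Y(\gamma)=Y^p(\gamma)+(\log q^m)\,\nu(\gamma).
\end{equation}

\begin{defn}
A semisimple element $\gamma\in L(\Q)$ is \emph{cuspidal} in $L$ if $L_\gamma^\flat$ is cuspidal. We then put $a(\gamma)=\dim A_{L_\gamma^\flat}$.
\end{defn}

Let $\gamma$ be cuspidal in $H_1$, with centralizer $I$. It is $\R$-elliptic exactly when $a(\gamma)=0$. Let $M(\gamma)$ be the centralizer of $A_{I^\flat}$ in $H_1$. This is a Levi subgroup containing $I$, and $\dim\fa_{M(\gamma)}=a(\gamma)$.

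An elliptic maximal torus $T\subset I_\R$ is also elliptic in $M(\gamma)_\R$. The roots of $M(\gamma)$ are the imaginary roots of $(H_1,T)$. By Lemma \ref{lem:vol}, the real roots of $(H_1,T)$ are $\Q$-rational characters of $M(\gamma)$. Their coroots are cocharacters of $A_{I^\flat}$. These characters and cocharacters do not depend on $T$, since any two choices are conjugate under $M(\gamma)(\C)$. So the boundary classes are the cuspidal classes with $a(\gamma)>0$ for which $\fa_{M(\gamma)}^*$ has an orthogonal basis of real roots $\beta_i$ satisfying \eqref{eq:bdry}.

Boundary classes lie in $H_1(\R)_+$. Indeed, every $\beta_i$ is trivial on $\gamma_0=\gamma\prod_i\beta_i^\vee(\beta_i(\gamma)^{-1/2})$. Complex conjugation acts on $X^*(T/Z)$ as $-\prod_is_{\beta_i}$, and the reflections $s_{\beta_i}$ lie in the Weyl group of the centralizer of $\gamma_0$. So this centralizer contains an elliptic maximal torus of $H_{1,\R}$, and $\gamma_0$ is elliptic.

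\subsection{The test functions}\label{subsec:test}

The function $f^{H_1}=f^{H_1,p}f^{H_1}_pf^{H_1}_\infty$ is constructed in \cite[\S7]{Kot90}, \cite[\S7.1]{Lee18} and \cite[Ch.~8]{KSZ21}. Only $f^{H_1}_p$ depends on $m$. We recall the properties that we use.

(a) The function $f^{H_1,p}$ is a Langlands--Shelstad transfer of $f^p$. It transforms by $\lambda^{-1}$ under $Z_1(\A_f^p)$ and has compact support modulo that group. For given $f^p$, it is zero for all but finitely many $\underline H$. Over a $p$-adic field, the stable orbital integrals at semisimple elements are determined by those at strongly regular elements \cite[\S3]{Kot88}. So nothing below depends on the choice of transfers.

(b) The function $f^{H_1}_\infty$ is a linear combination of pseudo-coefficients of discrete series, averaged over $L$-packets. By \cite[Lem.~3.1]{Kot92b}, its stable orbital integral at a semisimple $\gamma$ is $\Theta(\gamma)/v(I_\gamma)$ if $\gamma$ is elliptic, and is zero otherwise. Here $\Theta$ is a linear combination of characters of finite-dimensional representations. (The usual statement has the volume of $\bar I_\gamma(\R)$ modulo the center in place of $\vol(I_\gamma^c)$. The ratio is independent of $\gamma$, as in the proof of Lemma \ref{lem:vol}, and we absorb it into $\Theta$.)

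On $H_1(\R)_+$, the function $\Theta$ is a finite sum of functions
\begin{equation}\label{eq:Theta}
zx\mapsto\omega(z)\Theta_0(x)\qquad(z\in Z(\R),\ x\in H^{\uc}(\R)),
\end{equation}
with $\omega$ a quasi-character and $\Theta_0$ a regular class function on $H^{\uc}_\C$. It is determined there by its values on elliptic elements.

(c) Let $\Lambda\subset Z(\Q)$ be the preimage of $Z(G)(\Q)\cap K$. The distribution $\ST^{H_1}_\elp$ is a positive constant $\tau_H$ times the sum of the adelic stable orbital integrals over the $\Lambda$-orbits of elliptic stable classes, each weighted by $|\Stab_\Lambda(\gamma)|^{-1}$. Together with (b), this gives \eqref{eq:ell}. If $Z(G)$ has the same rank over $\Q$ and $\R$, then $\Lambda=Z_1(\Q)$, and $\tau_H=\tau(H)$ in the normalization of \cite{Lee18}. In all cases $\Lambda$ contains $Z_1(\Q)$ and an arithmetic subgroup of $Z$, because $Z(H)/Z(G)$ is anisotropic over $\R$.

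(d) Choose the hyperspecial subgroup of $H_1(\Q_p)$ in good position relative to $T_0$. For a standard Levi subgroup $L$, let $\cH_p(L)$ be the spherical Hecke algebra of functions on $L(\Q_p)$ that transform by $\lambda^{-1}$ under $Z_1(\Q_p)$. Let $\cH_p(L^\flat)$ be the spherical Hecke algebra of $L^\flat(\Q_p)$.

The function $f^{H_1}_p$ is a twisted transfer of the characteristic function $\phi_p$ of the double coset of $\mu(p)$ in $G(\Q_{p^n})$. Here $\mu$ is the Hodge cocharacter or its inverse, according to convention. By the twisted fundamental lemma \cite{LMW18} and the computation of the Satake transform of $\phi_p$ \cite[Thm.~2.1.3]{Kot84}, we may take $f_p^{H_1}\in\cH_p(H_1)$ with Satake transform
\begin{equation}\label{eq:Satake}
x\mapsto c\,q^{m\dim X/2}\,\tr\bigl(s'\eta(x)^n\,|\,V_\mu\bigr).
\end{equation}
In this formula $x\in\mathfrak H$ lies over the Frobenius at $p$, and $c$ is independent of $m$. The element $s'\in s^{\pm1}Z(\hat G)$ commutes with all such $\eta(x)$, and $V_\mu$ is the minuscule representation of the $L$-group over the local reflex field with extreme weight $\pm\mu$. The signs depend on conventions and play no role.

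\begin{lem}\label{lem:p}
For each standard Levi subgroup $L$ there are a finite set $\mathcal N_L\subset\fa_L$, independent of $m$, and a decomposition $(f_p^{H_1})_L=\sum_{\nu\in\mathcal N_L}\varphi_{L,\nu,m}$ in $\cH_p(L)$, with the following properties.

(1) On the support of $\varphi_{L,\nu,m}$ one has $v_p\circ\chi=n\langle\chi,\nu\rangle$ for all $\chi\in X^*(L/Z)_\Q$.

(2) If $\beta\in X^*(L/Z)_\Q$ restricts to a root of $H_1$, then $\langle\beta,\nu\rangle\in\{0,\pm1\}$ for all $\nu\in\mathcal N_L$.

(3) If a linear form $\ell$ on $\cH_p(L)$ vanishes on an ideal of finite codimension, then $m\mapsto\ell(\varphi_{L,\nu,m})$ is an exponential polynomial.
\end{lem}

\begin{proof}
The Satake transform of the constant term is the restriction of \eqref{eq:Satake} to the parameters $x$ of $L$. The torus $X^*(L/Z)_\Q\otimes\C^\times$ maps to $\hat H$, and its image commutes with these $x$ and with $s'$. Decompose $V_\mu=\bigoplus_\nu V_{\mu,\nu}$ into weight spaces for this torus. Define $\varphi_{L,\nu,m}$ by \eqref{eq:Satake}, with $V_{\mu,\nu}$ in place of $V_\mu$.

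The torus acts on parameters by unramified twisting, and the transform of $\varphi_{L,\nu,m}$ is homogeneous of weight $n\nu$. This gives (1), after replacing each $\nu$ by $-\nu$ if the conventions require it. Statement (2) holds because $V_\mu$ is minuscule.

The coefficients of the characteristic polynomial of $\eta(x)^{[\mathbb F_q:\mathbb F_p]}$ on $V_{\mu,\nu}$ lie in $\cH_p(L)$, and the constant coefficient is a unit. By the Cayley--Hamilton theorem, the sequence $(\varphi_{L,\nu,m})_m$ satisfies a monic linear recurrence over $\cH_p(L)$ whose constant coefficient is a unit. Over a finite-dimensional quotient algebra, the companion matrix is an invertible operator on a finite-dimensional vector space. This gives (3).
\end{proof}

\section{A stable topological trace formula}\label{sec:top}

\subsection{Summation over pure inner forms}

In this subsection $L$ is any connected reductive $\Q$-group whose derived group is simply connected and whose center has the same rank over $\Q$ and $\R$. For a neat $K\subset L(\A_f)$ put $S_K(L)=L(\Q)\backslash L(\A)/K_\infty A_L(\R)^0K$, with $K_\infty$ maximal compact. Let $V$ be an algebraic representation of $L_\C$. For $f\in\cH(L(\A_f)/\!\!/K)$, let $T^L(f,V)$ be the alternating trace of $f$ on $H_c^*(S_K(L),V)$. We choose the convention for the local system so that $V$, rather than its dual, appears below.

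\begin{thm}[{Goresky--Kottwitz--MacPherson \cite[\S7]{GKM97}; see also \cite[\S1.6]{Mor10}}]\label{thm:GKM}
One has
\[T^L(f,V)=\sum_M\frac{(-1)^{\dim A_M/A_L}}{|N_L(M)(\Q)/M(\Q)|}\sum_\gamma\chi(M_\gamma)\,|D^L_M(\gamma)|_\infty^{1/2}\,\Orb^M_\gamma(f_M)\tr V(\gamma).\]
Here $M$ runs through the cuspidal Levi subgroups up to conjugacy, and $\gamma$ through the conjugacy classes in $M(\Q)$ that are elliptic in $M(\R)$. For a cuspidal group $I$ with elliptic maximal torus $T\subset I_\R$,
\[\chi(I)=e(I_\R)e(\bar I)\,\tau(I)\,\frac{|\ker[H^1(\R,T)\to H^1(\R,I)]|}{\vol(\bar I(\R)/A_I(\R)^0)}.\]
\end{thm}

Only the $\gamma$ with $L_\gamma\subset M$ contribute. For these, $M$ is the centralizer of $A_{L_\gamma}$, and $N_L(M)(\Q)/M(\Q)$ acts freely on their $M(\Q)$-classes. So \eqref{eq:descent} turns the formula into
\begin{equation}\label{eq:GKM}
T^L(f,V)=\sum_\gamma(-1)^{\dim A_{L_\gamma}/A_L}\,\chi(L_\gamma)\,\Orb_\gamma(f)\tr V(\gamma),
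\end{equation}
a finite sum over the semisimple conjugacy classes in $L(\Q)$ with cuspidal centralizer.

Now let $L$ be quasi-split. Let $\Xi\subset H^1(\Q,L)$ be the finite set of classes that are trivial at every finite place. For $\zeta\in\Xi$ let $L^\zeta$ be the corresponding pure inner form. We identify $L^\zeta(\A_f)$ with $L(\A_f)$ by a trivialization of the torsor.

\begin{prop}\label{prop:stable}
One has
\[\sum_{\zeta\in\Xi}T^{L^\zeta}(f,V)=(-1)^{\dim A_L}\,2^{\rk L}\sum_\gamma\Bigl(-\frac\pi2\Bigr)^{\dim A_{L_\gamma}}\SO_\gamma(f)\,\frac{\tr V(\gamma)}{v(L_\gamma)},\]
where $\gamma$ runs through the semisimple stable classes in $L(\Q)$ with cuspidal centralizer.
\end{prop}

\begin{proof}
Apply \eqref{eq:GKM} to each $L^\zeta$. Every semisimple class of $L^\zeta(\Q)$ transfers to $L(\Q)$ \cite[Thm.~4.1]{Kot82}, and cuspidality is invariant under inner twisting. Fix $\gamma\in L(\Q)$ with cuspidal centralizer $I$, and an elliptic maximal torus $T\subset I_\R$.

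Consider the pairs formed by $\zeta\in\Xi$ and a conjugacy class of $L^\zeta(\Q)$ that transfers to $\gamma$. They correspond bijectively to the $\alpha\in H^1(\Q,I)$ whose finite part $\alpha_f$ lies in $\ker[H^1(\A_f,I)\to H^1(\A_f,L)]$. The centralizer of the class is the twist $I^\alpha$, and its $L(\A_f)$-class $\gamma'$ is the one defined by $\alpha_f$. The product formula for Kottwitz signs gives $e(I^\alpha_\R)=e(\gamma')$. Moreover $\tau(I^\alpha)=\tau(I)$ \cite{Kot88}.

Fix $\alpha_f$. The map $H^1(\R,T)\to H^1(\R,I)$ is surjective \cite[Lem.~10.2]{Kot86}. By twisting, the kernel that appears in $\chi(I^\alpha)$ is in bijection with the fiber of this map over $\alpha_\infty$. So the sum of the orders of these kernels, over all $\alpha$ with finite part $\alpha_f$, is the number of pairs $(\alpha,x)$ where $x\in H^1(\R,T)$ maps to $\alpha_\infty$.

Put $A(I)=\pi_1(I)_{\Gamma,\mathrm{tors}}$. By \cite[Prop.~2.6]{Kot86}, a given $x$ occurs in such a pair exactly when the images of $x$ and $\alpha_f$ in $A(I)$ add up to zero. It then occurs $|\ker^1(\Q,I)|$ times.

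The homomorphism $H^1(\R,T)\to A(I)$ is surjective. Indeed, an element of $A(I)$ lifts to a cocharacter $y$ of $T$ that is orthogonal to $X^*(I)_\Q$. Then $y+\bar y=0$ by Lemma \ref{lem:vol}, so $y$ defines a class in $H^1(\R,T)$. Hence, for every $\alpha_f$, the number of pairs is
\[|\ker^1(\Q,I)|\cdot|H^1(\R,T)|\cdot|A(I)|^{-1}=|H^1(\R,T)|/\tau(I).\]
By Lemma \ref{lem:vol}, the sum of $\chi(I^\alpha)$ over the $\alpha$ with finite part $\alpha_f$ is therefore $e(\gamma')\,2^{\rk L}(\pi/2)^{\dim A_I}/v(I)$. Summing over $\alpha_f$ gives the proposition.
\end{proof}

\subsection{Finiteness in the presence of a central character}

We return to $H_1$. Proposition \ref{prop:stable} does not apply directly, because $Z$ may have different ranks over $\Q$ and $\R$, and $\Theta$ need not be algebraic. We get around this by treating one fiber of $\det$ at a time.

Let $L$ be a standard Levi subgroup of $H_1$. Let $h^p$ be a smooth function on $L(\A_f^p)$ that transforms by $\lambda^{-1}$ under $Z_1(\A_f^p)$ and has compact support modulo that group. Let $\Theta'$ be a function on $Z(\R)L^\flat(\R)$ which is a finite sum of functions of the form \eqref{eq:Theta}, with $L^\flat$ in place of $H^{\uc}$. We assume that the product of $h^p$, any $\varphi\in\cH_p(L)$, and any of these summands is $\Lambda$-invariant. For $d\in D(\Q)_+$ put
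\[S^L_d(h^p\varphi,\Theta')=\sum_{\gamma}\Bigl(-\frac\pi2\Bigr)^{a(\gamma)}\SO^L_\gamma(h^p\varphi)\,\frac{\Theta'(\gamma)}{v(L_\gamma)},\qquad S^L=\sum_{d\in D(\Q)_+/\det\Lambda}S^L_d,\]
where $\gamma$ runs through the cuspidal stable classes of $L(\Q)$ with $\det\gamma=d$.

A subset of $D(\A_f)$ that is compact modulo $\det Z_1(\A_f)$ meets $D(\Q)$ in finitely many cosets of $\det\Lambda$. This is because $Z_1(\Q)$ is cocompact in $Z_1(\A_f)$ and $\det\Lambda$ contains an arithmetic subgroup of $D$. So only finitely many $d$ contribute to $S^L$.

\begin{lem}\label{lem:aux}
Let $g\in T_0(\Q)\cap H_1(\R)_+$. There is a connected reductive $\Q$-group $H'$, with derived group $H^{\uc}$ and with center an $\R$-anisotropic torus $Z'$, such that the image of $g$ in $H^{\ad}(\Q)$ lifts to some $g'\in H'(\Q)$.
\end{lem}

\begin{proof}
The center $Z^\flat$ of $H^{\uc}$ lies in an anisotropic real torus, so all its complex points are real. The lifts to $H^{\uc}$ of the image of $g$ form a $Z^\flat$-torsor. This torsor has a real point, so all its complex points are real too. Hence both finite schemes are split by a totally real Galois field $F$, and the class of the torsor dies in $Z''=\Res_{F/\Q}Z^\flat_F\supset Z^\flat$.

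The Galois module $X^*(Z'')$ is split by a Galois CM field $F'$, and complex conjugation $\iota$ acts on it by $-1$. So it is a quotient of a finite free module over $\Z[\mathrm{Gal}(F'/\Q)]/(1+\iota)$. Dually, $Z''$ embeds in an $\R$-anisotropic torus $Z'$. Take $H'=(H^{\uc}\times Z')/Z^\flat$.
\end{proof}

\begin{lem}\label{lem:fiber}
Fix $d\in D(\Q)_+$ and $\varphi\in\cH_p(L)$. The linear form $\psi\mapsto S^L_d(h^p(\psi*\varphi),\Theta')$ on $\cH_p(L^\flat)$ vanishes on an ideal of finite codimension.
\end{lem}

\begin{proof}
We may assume that $L$ has a cuspidal class. Then the center of $L^\flat$ has the same rank over $\Q$ and $\R$. Since $T_0^\flat$ is an induced torus, there is $g\in T_0(\Q)$ with $\det g=d$. Choose $H'$ and $g'$ as in Lemma \ref{lem:aux}, and put $L'=L^\flat Z'$. Proposition \ref{prop:stable} applies to $L'$.

The map $xg\mapsto xg'$ is an isomorphism $L^\flat g\to L^\flat g'$ over $\Q$ that commutes with left and right multiplication by $L^\flat$. It matches the stable classes in the two cosets. If $I$ and $I'$ are the centralizers of matching elements, then $I'\cap H^{\uc}=I^\flat$ and $A_{I'}=A_{I^\flat}$. Also $I'$ is cuspidal exactly when $I^\flat$ is.

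The adelic stable class is $(I^\flat\backslash L^\flat)(\A_f)$ on both sides, with the same Kottwitz signs. Tamagawa measures and the volumes $\vol(I^c)$ are multiplicative along $1\to I^\flat\to I\to D\to1$, and likewise for $I'$. So, for functions that agree on the two cosets, the ratios $\SO_\gamma/v(I)$ and $\SO_\gamma/v(I')$ agree up to a constant independent of $\gamma$.

Transport $h^p\varphi$ to $L^\flat(\A_f)g'$ and extend it to a smooth compactly supported function $h'=h'^ph'_p$ on $L'(\A_f)$, as follows. Away from $p$, take any extension. At $p$, take the extension supported on $L^\flat(\Q_p)g'U$ and invariant under $U$, where $U\subset Z'(\Q_p)$ is a small compact open subgroup. The rational points of $L'/L^\flat$ are discrete in its finite adelic points. So, for $U$ small, $L^\flat(\A_f)g'$ is the only rational coset that meets the support of $h'$.

The function $\Theta'$ defines a regular class function on $L^\flat_\C g'$. Since $L'$ is reductive, this is the restriction of a regular class function on $L'_\C$, that is, of a linear combination of characters $\tr V$.

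Proposition \ref{prop:stable} now shows that our linear form is a linear combination of the forms $\psi\mapsto T^{L'^\zeta}(\psi*h',V)$. The algebra $\cH_p(L^\flat)$ acts on the finitely many finite-dimensional cohomology groups involved, at a level whose $p$-component is $L^\flat(\Z_p)U$. These forms vanish on the kernel of this action.
\end{proof}

\begin{prop}\label{prop:finite}
The linear form $\ell(\varphi)=S^L(h^p\varphi,\Theta')$ on $\cH_p(L)$ vanishes on an ideal of finite codimension.
\end{prop}

\begin{proof}
We may assume that $\Theta'$ transforms under $Z(\R)$ by a single quasi-character $\omega$. Let $\mathcal U$ be the group of $z\in Z^0(\Q)$ that fix $h^p$ under translation. It acts on $\cH_p(L)$ by $(z\varphi)(x)=\varphi(zx)$. The substitution $\gamma\mapsto z\gamma$ gives $\ell(z\varphi)=\omega(z)^{-1}\ell(\varphi)$.

By finiteness of class numbers, the image of $\mathcal U$ in $Z^0(\Q_p)/Z^0(\Z_p)$ has finite index. So the Satake isomorphism shows that $\cH_p(L)$ is a finitely generated module over $\cH_p(L^\flat)[\mathcal U]$. Choose generators $\varphi_1,\dots,\varphi_k$.

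Convolution with $\psi\in\cH_p(L^\flat)$ does not enlarge the image of a support under $\det$. So one finite set of $d$'s accounts for all the values $\ell(\psi*\varphi_j)$. By Lemma \ref{lem:fiber}, these values vanish for all $\psi$ in some ideal $\mathcal J\subset\cH_p(L^\flat)$ of finite codimension. The ideal of $\cH_p(L)$ generated by $\mathcal J$ and by the elements $z-\omega(z)^{-1}$, $z\in\mathcal U$, has finite codimension, and $\ell$ vanishes on it.
\end{proof}

\section{Evaluation of a sum over parabolic subgroups}\label{sec:comb}

\subsection{The cut-off functions}

For a maximal proper parabolic subgroup $Q$, let $\varpi_Q\in\fa_Q^*$ be its fundamental weight. For any parabolic subgroup $P$, let $\hat\tau_P$ be the characteristic function of the cone on which $\varpi_Q>0$ for all maximal $Q\supset P$. For $Y,\nu\in\fa_P$ put
\[\theta_P(Y,\nu)=\lim_{t\to+\infty}\ \lim_{\epsilon\to0^+}\int_{\fa_P}\hat\tau_P(Y+\epsilon u+t\nu)\,du,\]
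where $du$ is the standard Gaussian probability measure. The value depends only on the lexicographic signs of the pairs $(\varpi_Q(\nu),\varpi_Q(Y))$. In particular,
\begin{equation}\label{eq:shift}
\theta_P(Y+c\nu,\nu)=\theta_P(Y,\nu)\qquad(c\in\R).
\end{equation}

For a Levi subgroup $M$, let $\mathcal F(M)$ be the set of parabolic $\Q$-subgroups containing $M$. For $P\in\mathcal F(M)$ we regard $\hat\tau_P$ and $\theta_P$ as functions on $\fa_M$ by orthogonal projection. The Gaussian integral may then be taken over $\fa_M$.

\subsection{The identity}

Let $\gamma\in H_1(\Q)$ be cuspidal, with $T$ as in \S\ref{subsec:cusp}. Put $M=M(\gamma)$ and $a=a(\gamma)$. Let $R$ be the set of real roots $\alpha$ with $\alpha(\gamma)>0$. It is stable under its own reflections. No $\alpha\in R$ vanishes on $Y(\gamma)$, because $I_\gamma\subset M$. For $P\in\mathcal F(M)$ and $Y\in\fa_M$ put
\[\varepsilon_P(Y)=\prod_{\alpha\in R,\ \alpha\text{ in }N_P}\sgn\alpha(Y).\]
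The non-real roots in $N_P$ come in complex conjugate pairs. Therefore, if $L\supset M$ is the Levi factor of $P$ and $\rho_P$ is half the sum of the roots in $N_P$,
\begin{equation}\label{eq:sign}
e^{\rho_P(Y(\gamma))}\det(1-\Ad\gamma^{-1}\,|\,\mathfrak n_P)=\varepsilon_P(Y(\gamma))\,|D^{H_1}_L(\gamma)|_\infty^{1/2}.
\end{equation}

Let $\nu\in\fa_M$ satisfy $\alpha(\nu)\in\{0,\pm1\}$ for every real root $\alpha$. A \emph{frame} is an orthogonal basis $\{\beta_1,\dots,\beta_a\}$ of $\fa_M^*$ with $\beta_i\in R$ and $\beta_i(\nu)=1$ for all $i$.

\begin{lem}\label{lem:frame}
Let $\{\beta_i\}$ be a frame. Every real root $\alpha=\sum c_i\beta_i$ has $c_i\in\frac12\Z$ and $\sum|c_i|\leq1$. There is no other frame.
\end{lem}

\begin{proof}
We have $2c_i=\langle\alpha,\beta_i^\vee\rangle$. The reflections $s_{\beta_i}$ show that $\sum|c_i|\beta_i$ is a real root, and evaluating it at $\nu$ gives the inequality.

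If $\alpha(\nu)=1$, it follows that all $c_i\geq0$. So the $a$ members of any frame have pairwise disjoint supports in the basis $\{\beta_i\}$. Each is then one of the $\beta_i$.
\end{proof}

\begin{prop}\label{prop:comb}
The sum
\[\sum_{P\in\mathcal F(M)}(-1)^{a-\dim\fa_P}\,\varepsilon_P(Y(\gamma))\,\theta_P(Y(\gamma),\nu)\]
equals $(-2)^a$ if there is a frame with $\beta_i(\gamma)<1$ for all $i$. Otherwise it is zero.
\end{prop}

\begin{proof}
Call the hyperplanes $\ker\varpi_Q\subset\fa_M$ \emph{walls}, and put
\[W_t(Y)=\sum_{P\in\mathcal F(M)}(-1)^{a-\dim\fa_P}\,\varepsilon_P(Y)\,\hat\tau_P(Y+t\nu).\]
We claim the following, for $Y$ outside a finite union of hyperplanes and for all $t\geq0$ such that $Y+t\nu$ lies on no wall:
\begin{equation}\label{eq:W}
W_t(Y)=\begin{cases}(-2)^a&\text{if there is a frame with }-t<\beta_i(Y)<0\text{ for all }i,\\0&\text{otherwise.}\end{cases}
\end{equation}
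To deduce the proposition, put $Y=Y(\gamma)+\epsilon u$, integrate over $u$, and let $\epsilon\to0$ and then $t\to\infty$. This works because no root of $R$ vanishes on $Y(\gamma)$.

We prove \eqref{eq:W} by induction on $a$. In the induction, $H_1$ is replaced by a Levi subgroup $L\supset M$, and $\fa_M$ by the orthogonal complement of $\fa_L$. We write $W^L_t$ for the corresponding sum. The case $a=0$ is trivial, so let $a>0$.

\emph{The value at $t=0$.} Each $P\in\mathcal F(M)$ contains exactly one parabolic subgroup $P'$ with Levi factor $M$ such that the roots of $N_{P'}$ outside $N_P$ are positive on $Y$. In Arthur's notation this condition is $\tau_{P'}^P(Y)=1$. For this $P'$ we have $\varepsilon_P(Y)=\varepsilon_{P'}(Y)$. Therefore
\[W_0(Y)=\sum_{P'}\varepsilon_{P'}(Y)\sum_{P\supset P'}(-1)^{a-\dim\fa_P}\tau_{P'}^P(Y)\hat\tau_P(Y).\]
Each inner sum is zero by Langlands's combinatorial lemma \cite[\S8]{Art05}.

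\emph{The jumps.} Suppose that $Y+t\nu$ crosses a wall at $t_0>0$. For generic $Y$, it meets only one wall at that time. This wall belongs to two opposite maximal parabolic subgroups $Q,\bar Q$ with Levi factor $L$, labelled so that $\varpi_Q(\nu)>0$.

At $t_0$ the terms with $P\subset Q$ are switched on, and those with $P\subset\bar Q$ are switched off. On the wall, the remaining conditions defining $\hat\tau_P$ are those defining $\hat\tau^L_{P\cap L}$. Also $\varepsilon_P=\varepsilon_Q\,\varepsilon^L_{P\cap L}$ for $P\subset Q$, and likewise for $\bar Q$. So the jump is
\[\bigl(\varepsilon_Q(Y)-\varepsilon_{\bar Q}(Y)\bigr)\,W^L_{t_0}(Y).\]
By induction it is zero unless $L$ has a frame $\beta_1,\dots,\beta_{a-1}$ with $-t_0<\beta_i(Y)<0$. Assume that it has one, so that $W^L_{t_0}(Y)=(-2)^{a-1}$.

The involution $w=\prod_{i<a}s_{\beta_i}$ permutes the roots of $R$ in $N_Q$, and its fixed space in $\fa_M^*$ is the line $\fa_L^*$. An orbit $\{\alpha,w\alpha\}$ of size two contributes the same sign to $\varepsilon_Q$ as its negative contributes to $\varepsilon_{\bar Q}$. So there is no jump unless $N_Q$ has a root $\beta_a\in R\cap\fa_L^*$, which is then unique. In that case $\beta_a(\nu)>0$. Hence $\beta_1,\dots,\beta_a$ is a frame, and $\beta_a(Y)=-t_0$.

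An orbit of size two now has the form $c\beta_a\pm\alpha'$, where $c\geq\frac12$ and $\alpha'=\sum_{i<a}c_i\beta_i$. Lemma \ref{lem:frame} gives $\sum_{i<a}|c_i|\leq\frac12$, so $|\alpha'(Y)|<t_0/2\leq ct_0$. Thus both roots of the orbit are negative on $Y$. It follows that $\varepsilon_Q(Y)=-1$ and $\varepsilon_{\bar Q}(Y)=1$, and the jump is $(-2)^a$.

So a jump occurs only if there is a frame with all $\beta_i(Y)<0$, and only at $t_0=\max_i(-\beta_i(Y))$. Conversely, suppose there is such a frame, and let $j$ be the index of the maximum. The centralizer $L$ of $\beta_j^\vee$ has the other $\beta_i$ among its roots, so $\fa_L^*=\R\beta_j$. Hence $\ker\beta_j$ is a wall, and the computation above shows that the jump does occur. Since the frame is unique, this proves \eqref{eq:W}.
\end{proof}

\section{The completed sum is an exponential polynomial}

\subsection{An alternating sum over Levi subgroups}

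\begin{thm}\label{thm:exp}
Let $(G,X)$ be any Shimura datum, with $K_p$ hyperspecial. For every $\underline H$ and $f^p$, the function
\[m\mapsto\ST^{H_1}_\elp(f^{H_1})+\ST^{H_1}_\partial(f^{H_1})\qquad(m\geq1)\]
is an exponential polynomial.
\end{thm}

\begin{proof}
For a standard parabolic subgroup $P=LN_P$ and $\nu\in\mathcal N_L$, put
\begin{align*}
h^p_{P,\nu}(x)&=\theta_P(Y^p(x),\nu)\,e^{\rho_P(Y^p(x))}\,(f^{H_1,p})_L(x),\\
\Theta_P(\gamma)&=\Theta(\gamma)\det(1-\Ad\gamma^{-1}\,|\,\mathfrak n_P).
\end{align*}
These functions do not depend on $m$. They satisfy the hypotheses of Proposition \ref{prop:finite}, since $Y^p$ is locally constant and invariant under the center. By that proposition and Lemma \ref{lem:p}(3),
\[E(m):=\sum_{P\text{ standard}}(-1)^{\dim\fa_P}\sum_{\nu\in\mathcal N_L}q^{m\rho_P(\nu)}\,S^L(h^p_{P,\nu}\,\varphi_{L,\nu,m},\Theta_P)\]
is an exponential polynomial. We now compute it.

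Consider the terms attached to $P$ and to a cuspidal stable class $\gamma\in L(\Q)$. They vanish unless $\det(1-\Ad\gamma^{-1}|\mathfrak n_P)\neq0$, that is, unless $L_\gamma=I_\gamma$. In that case $\gamma$ is cuspidal in $H_1$, with the same $a(\gamma)$.

By Lemma \ref{lem:p}(1), only $\nu=\nu(\gamma)$ can contribute, and for this $\nu$ we may replace $\varphi_{L,\nu,m}$ by $(f_p^{H_1})_L$. By \eqref{eq:product} and \eqref{eq:shift},
\[q^{m\rho_P(\nu)}e^{\rho_P(Y^p(\gamma))}\theta_P(Y^p(\gamma),\nu)=e^{\rho_P(Y(\gamma))}\theta_P(Y(\gamma),\nu).\]
Using \eqref{eq:sign} and \eqref{eq:descent}, we find that the pair $(P,\gamma)$ contributes
\[(-1)^{a(\gamma)-\dim\fa_P}\,\varepsilon_P(Y(\gamma))\,\theta_P(Y(\gamma),\nu(\gamma))\cdot\Bigl(\frac\pi2\Bigr)^{a(\gamma)}\SO_\gamma(f^{H_1,\infty})\frac{\Theta(\gamma)}{v(I_\gamma)}.\]

Next fix a cuspidal $\gamma\in H_1(\Q)$ and put $M=M(\gamma)$. The pairs $(P,\gamma')$ as above with $\gamma'$ stably conjugate to $\gamma$ in $H_1$ correspond bijectively to $\mathcal F(M)$. To see this, write $\gamma'=x\gamma x^{-1}$ with $x\in H_1(\overline\Q)$. The cocycle $x^{-1}\sigma(x)$ takes values in $I_\gamma\subset x^{-1}Lx$. So $x^{-1}Px$ and $x^{-1}Lx$ are defined over $\Q$, and $x^{-1}A_{L^\flat}x$ is a split central torus of $I_\gamma^\flat$. Hence $x^{-1}Px\in\mathcal F(M)$.

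This subgroup does not depend on $x$. It determines $P$ and the coset $Lx$, hence the stable class of $\gamma'$ in $L$. Every member of $\mathcal F(M)$ arises, because it is $H_1(\Q)$-conjugate to a standard one. The bijection respects $\varepsilon_P$ and $\theta_P$.

Suppose that $\SO_\gamma(f_p^{H_1})\neq0$. After conjugating $M$ to a standard Levi subgroup, descent and Lemma \ref{lem:p}(1) give $\nu(\gamma)\in\mathcal N_M$. By Lemma \ref{lem:p}(2),
\begin{equation}\label{eq:val}
v_p(\beta(\gamma))\in\{0,\pm n\}\quad\text{for every real root }\beta.
\end{equation}
So Proposition \ref{prop:comb} applies with $\nu=\nu(\gamma)$. A frame with all $\beta_i(\gamma)<1$ is the same thing as an orthogonal basis of real roots satisfying \eqref{eq:bdry}.

Therefore the total coefficient of $\SO_\gamma(f^{H_1,\infty})\Theta(\gamma)/v(I_\gamma)$ in $E(m)$ is $1$ if $\gamma$ is $\R$-elliptic, $(-\pi)^{a(\gamma)}$ if $\gamma$ is a boundary class, and $0$ otherwise. Finally, summing over $d\in D(\Q)_+/\det\Lambda$ and over all classes above $d$ counts each $\Lambda$-orbit $|\Lambda\cap H^{\uc}|/|\Stab(\gamma)|$ times. Hence
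\[\ST^{H_1}_\elp(f^{H_1})+\ST^{H_1}_\partial(f^{H_1})=\tau_H\,|\Lambda\cap H^{\uc}|^{-1}E(m).\qedhere\]
\end{proof}

\section{Vanishing and non-vanishing of the boundary terms}\label{sec:van}

\subsection{Proofs of Theorem \ref{thm:A} and Theorem \ref{thm:B}, (1) and (2)}

\begin{prop}\label{prop:van}
Let $(G,X)$ be any Shimura datum. If $\SO_\gamma(f^{H_1,\infty})\neq0$ for some boundary class $\gamma$, then $q^m<N(f^p)$, and $G$ has a rational coroot.
\end{prop}

\begin{proof}
Let $\beta$ be one of the roots in \eqref{eq:bdry}, and put $N=N(f^p)$. By \eqref{eq:val}, we have $\beta(\gamma)=q^mb/b'$ with coprime positive integers $b,b'$ prime to $p$, and $q^mb<b'$.

Let $\Omega\subset H_1(\A_f^p)$ be the set of $x$ such that the eigenvalues of $N\Ad(x_v)$ are integral for all $v$. It is open, closed and stably invariant. The roots of $H$ are roots of $G$, so $\Omega$ contains every element that matches an element in the support of $f^p$. We may therefore multiply $f^{H_1,p}$ by the characteristic function of $\Omega$, and it remains a transfer. Hence $\gamma\in\Omega$. So $b'$ divides $N$, and $q^m<N$.

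The $\Q$-rational cocharacter $\beta^\vee$ of $H$ defines a $\Gamma$-stable conjugacy class $\mathcal C$ of coroots of $G$. We show that $\mathcal C$ has a member defined over each $\Q_v$.

Let $v\neq p,\infty$. By descent and \S\ref{subsec:test}(a), some local transfer has a non-zero stable orbital integral at a strongly $G$-regular element of $M(\gamma)(\Q_v)$. The centralizer of this element contains the image of $\beta^\vee$, and it transfers to $G_{\Q_v}$. For $v=p$, the group $G_{\Q_p}$ is quasi-split, so every maximal torus of $H_{\Q_p}$ transfers.

For $v=\infty$, note that $\langle\beta,\nu(\gamma)\rangle=1$. So $\beta$ pairs non-trivially with some conjugate of $\mu$. Take $h\in X$ and an elliptic maximal torus of $G_\R$ through which $h$ factors. Some root of this torus, with coroot in $\mathcal C$, then pairs non-trivially with $\mu_h$. This root is non-compact, so it spans a split $\mathfrak{sl}_2$ over $\R$. A split coroot of this $\mathfrak{sl}_2$ is a real member of $\mathcal C$.

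Thus the variety of parabolic subgroups attached to $\mathcal C$ has points everywhere locally. By the Hasse principle for projective homogeneous varieties \cite[Satz 4.3.3]{Har68}, it has a rational point $P$. Choose a Levi factor of $P$ over $\Q$. There is a unique member of $\mathcal C$ that is central in this factor and defines $P$. It is a rational coroot.
\end{proof}

Now let $(G,X)$ be of abelian type. The operator $\Phi$ is invertible and commutes with $f^p$, so $\Lef(m,f^p)$ is an exponential polynomial in $m$. The right-hand side in Theorem \ref{thm:A} is one too, by Theorem \ref{thm:exp}. The two agree for large $m$, by \cite[Thm.~1]{KSZ21} and Proposition \ref{prop:van}. So they agree for all $m\geq1$. This proves Theorem \ref{thm:A}. Parts (1) and (2) of Theorem \ref{thm:B} follow from it and Proposition \ref{prop:van}.\qed

\subsection{Proof of Theorem \ref{thm:B}, (3)}

We assume from now on that $\xi$ is trivial, that $Z(G)$ has the same rank over $\Q$ and $\R$, and that $\beta^\vee$ is a rational coroot of $G$. By Theorem \ref{thm:A}, we must produce $m$ and $f^p$ with $\sum\iota(G,\underline H)\ST^{H_1}_\partial(f^{H_1})\neq0$. We use the normalizations of \cite[\S7]{Lee18}. In particular
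\[\iota(G,\underline H)\tau(H)=\tau(G)/|\mathrm{Out}(\underline H)|,\]
and the sign of $\mu_h$ is chosen so that it is conjugate to the cocharacter $\mu$ defining $\phi_p$.

\subsubsection{A torus}

The simple factor containing $\beta^\vee$ is non-compact. So an elliptic maximal torus of $G_\R$ has a non-compact root whose coroot is conjugate to $\beta^\vee$. The Cayley transform in this root gives a real maximal torus, of split rank one modulo the center, with a real coroot conjugate to $\beta^\vee$. Real cocharacters that are conjugate over $\C$ are conjugate over $\R$. So we may take this torus in the centralizer of $\beta^\vee$.

By weak approximation, this centralizer contains a maximal $\Q$-torus $T$ with two properties: $T/Z(G)$ has split rank one over $\R$, and $T_{\Q_p}$ contains a maximal split torus of $G_{\Q_p}$. Then $T$ is unramified at $p$, the cocharacter $\beta^\vee$ is the coroot of a $\Q$-rational root $\beta$ of $T$, and $\pm\beta$ are the only real roots.

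Let $J$ be generated by $T$ and the root groups of $\pm\beta$. Choose an elliptic maximal torus $T_e\subset J_\R$. It is elliptic in $G_\R$, so some $h\in X$ factors through it. The roots of $(J_\R,T_e)$ are non-compact. Hence $\mu_h$ is $J(\C)$-conjugate to a cocharacter $\mu'\in X_*(T)$ with $\langle\beta,\mu'\rangle=1$.

\subsubsection{An element}

By finiteness of the class number of $T$, there are an integer $n_1$ and an element $\gamma_1\in T(\Q)$ as follows. The integer $n_1$ is divisible by $2[\mathbb F_q:\mathbb F_p]$, and $T$ splits over $\Q_{p^{n_1}}$. The element $\gamma_1$ lies in the maximal compact subgroup of $T(\Q_v)$ for every finite $v\neq p$, and
\[\gamma_1\in\nu_1(p)\,T(\Z_p),\qquad\nu_1:=\sum_{j=0}^{n_1-1}\sigma^j\mu',\]
where $\sigma$ is the Frobenius.

Let $I\supset T$ be the centralizer of $\beta^\vee$ and of all the $\Gamma$-conjugates of $\nu_1$. It is connected, and its roots are imaginary. For each such root $\alpha$, the number $\alpha(\gamma_1)$ has absolute value one at every place, so it is a root of unity. Replacing $\gamma_1$ by a power and $n_1$ by the corresponding multiple, we may assume that $\gamma_1$ is central in $I$ and that $\beta(\gamma_1)=p^{n_1}$.

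For any $k\geq1$ put
\[n=kn_1,\qquad q^m=p^n,\qquad c=q^{m/2}+1,\qquad\gamma=\gamma_1^k\,\beta^\vee(c)^{-1}.\]
Then $\beta(\gamma)=q^m/c^2$ satisfies \eqref{eq:bdry}.

A Weyl element that fixes $\gamma$ also fixes $\beta^\vee$ and the conjugates of $\nu_1$. One sees this by taking valuations at the primes above $c$ and above $p$. Hence $G_\gamma=I$, and this centralizer is connected. Since $|\langle\alpha,\beta^\vee\rangle|\leq2$ for all roots $\alpha$, the eigenvalues of $c^2\Ad\gamma$ are integral away from $p$.

The norm $T(\Z_{p^n})\to T(\Z_p)$ is surjective. So $\gamma$ is the norm of some $\delta\in\mu'(p)T(\Z_{p^n})$. After conjugating $K_p$ into good position relative to $T$, we have $\phi_p(\delta)=1$. Thus $\TO_\delta(\phi_p)>0$.

\subsubsection{The archimedean factor}

Let $S$ be a maximal torus of $H_\R$, with preimage $S_1$ in $H_1$. Put $\Pi=\prod(1-\alpha^{-1})$, where $\alpha$ runs through the positive roots of $G$ that are not roots of $H$. We say that a function on an open subgroup of $S_1(\R)$ is \emph{of type $\Pi$} if it is the product of $\Pi$, a constant and a quasi-character. This does not depend on the positive system.

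Suppose that $j:S\to G_\R$ is an admissible embedding, and that every real root is a root of $H$. Then the transfer factor $\Delta(t):=\Delta_\infty(t,j(t))$ is of type $\Pi$. Indeed, in the definition of \cite[\S3]{LS87} the factors $\Delta_I$ and $\Delta_{III_1}$ are constant, and $\Delta_{III_2}$ is a quasi-character. Take the $\chi$-data trivial on complex roots, and equal to $z/|z|$ on positive imaginary roots. Then a quadruple $\pm\alpha,\pm\bar\alpha$ contributes $|\alpha|(1-\alpha^{-1})(1-\bar\alpha^{-1})$ to $\Delta_{II}\Delta_{IV}$. An imaginary pair $\pm\alpha$ contributes a constant times $\alpha-1$.

On an elliptic torus, the defining property of $f^{H_1}_\infty$ is
\begin{equation}\label{eq:infty}
\Theta(t)=C_H\,\mu_h(s)^{-1}\Delta(t),\qquad C_H=\frac{\vol(Z_1^c)\vol(T_e^c)}{\vol(T_e(\R)/A_G(\R)^0)}.
\end{equation}
So $\Theta$ is of type $\Pi$ there. By \eqref{eq:Theta}, and since all maximal tori of $H^{\uc}$ are conjugate over $\C$, it is of type $\Pi$ on $S_1(\R)\cap H_1(\R)_+$ for every $S$. In particular, $\Theta$ vanishes at the semisimple elements of $H_1(\R)_+$ that are not $(G,H)$-regular.

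\begin{lem}\label{lem:arch}
Suppose that $T_\R$ is identified with a maximal torus of $H_\R$ by an admissible embedding for which $\beta$ is a root of $H$. Let $T_1$ be its preimage in $H_1$. Then $\Theta(t)=C_H\,\mu'(s)^{-1}\Delta(t)$ for every $(G,H)$-regular $t\in T_1(\R)$ with $\beta(t)>0$.
\end{lem}

\begin{proof}
The identification extends to an embedding $J_\R\to H_\R$, and the latter restricts to an admissible embedding of $T_e$. Since $s\in Z(\hat J)$, we have $\mu_h(s)=\mu'(s)$.

The subgroup of $T_1(\R)$ on which $\beta>0$ is $(\ker\beta)(\R)\cdot\beta^\vee(\R_{>0})$. The group $\ker\beta$ lies in the preimage of $T_e$, so this subgroup lies in $H_1(\R)_+$. Both $\Theta$ and $\Delta$ are of type $\Pi$ on it. Hence $\Theta/\Delta$ is a constant times a quasi-character.

This ratio is invariant under $s_\beta$, because $s_\beta$ is realized in $J(\R)$. So it is constant along $\beta^\vee(\R_{>0})$. The $(G,H)$-regular elements are dense in $(\ker\beta)(\R)$. At such an element, the transfer factor is the limit of its values along either of the two tori \cite[\S2.4]{LS90}. By \eqref{eq:infty}, the ratio equals $C_H\mu'(s)^{-1}$ there, and hence everywhere.
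\end{proof}

\subsubsection{The sum over endoscopic data}

Choose $f^p\geq0$, non-zero at $\gamma$, with support so small that $N(f^p)$ divides $c^2$. At one prime $v$, multiply $f^p$ by the pullback of the characteristic function of a compact open neighborhood of $\gamma$ in $(G/\!\!/G)(\Q_v)$. The transfers are multiplied by the pullbacks of the same function. The sums $\ST_\partial$ are finite. So, for a small enough neighborhood, only the classes $\gamma_H\in H(\Q)$ that match $\gamma$ remain. By the vanishing of $\Theta$ noted above, only the $(G,H)$-regular ones contribute.

For such a pair $(\underline H,\gamma_H)$, the centralizer of $\gamma_H$ is an inner form of $I$, and $s$ defines an element
\[\kappa\in\Bigl(\bigcap_vZ(\hat I)^{\Gamma_v}Z(\hat G)\Bigr)\Big/Z(\hat G).\]
We count the pairs with given $\kappa$ as in \cite[Lem.~9.7]{Kot86}. The element $\kappa$ determines the pair up to isomorphism. Namely, $\hat H$ is the connected centralizer of a lift $s$ of $\kappa$, the group $\mathfrak H$ is generated by $\hat H$ and an admissibly embedded ${}^LT$, and $\gamma_H$ is the image of $\gamma$ under the resulting embedding $T\to H$. Since $G_\gamma$ is connected, an automorphism of $\underline H$ that fixes the stable class of $\gamma_H$ is inner. So each $\kappa$ accounts for exactly $|\mathrm{Out}(\underline H)|$ classes $\gamma_H$.

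Since $\pm\beta$ are the only real roots of $T$, the class $\gamma_H$ lifts to a boundary class exactly when $\beta$ is a root of $H$, that is, when $\beta^\vee(s)=1$. In that case $a(\gamma_H)=1$ and $T_e$ comes from $H$, so $\underline H$ is elliptic. It is unramified at $p$ because $T$ is. The $\kappa$ with $\beta^\vee(s)=1$ form a finite group $\mathfrak K$.

Let $(\gamma',\delta')$ run through the pairs consisting of a $G(\A_f^p)$-class in the stable class of $\gamma$, and a $\sigma$-conjugacy class in $G(\Q_{p^n})$ that has norm $\gamma$ and meets the support of $\phi_p$. Let $\tilde\alpha_v$ be their local invariants, and $e(\gamma',\delta')$ the product of their Kottwitz signs. The transfer identities at the finite places \cite[\S7]{Kot90}, \cite[\S7.1]{Lee18} say that, for a lift $\gamma_{H_1}$ of $\gamma_H$,
\[\SO_{\gamma_{H_1}}(f^{H_1,\infty})=\sum_{(\gamma',\delta')}e(\gamma',\delta')\,\Orb_{\gamma'}(f^p)\,\TO_{\delta'}(\phi_p)\prod_{v<\infty}\langle\tilde\alpha_v,s\rangle\,\Delta_v(\gamma_{H_1},\gamma).\]
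We combine this with Lemma \ref{lem:arch} and with the product formula $\prod_v\Delta_v(\gamma_{H_1},\gamma)=1$. The constant $C=C_H/v(I_{\gamma_{H_1}})$ is non-zero and does not depend on $\underline H$, because the factor $\vol(Z_1^c)$ cancels. We obtain
\begin{multline}\label{eq:final}
\sum_{\underline H}\iota(G,\underline H)\,\ST^{H_1}_\partial(f^{H_1})\\
=-\pi C\,\tau(G)\sum_{(\gamma',\delta')}e(\gamma',\delta')\,\Orb_{\gamma'}(f^p)\,\TO_{\delta'}(\phi_p)\sum_{\kappa\in\mathfrak K}\alpha_{\gamma',\delta'}(\kappa),
\end{multline}
where $\alpha_{\gamma',\delta'}(\kappa)=\mu'(s)^{-1}\prod_{v<\infty}\langle\tilde\alpha_v,s\rangle$ is a character of $\mathfrak K$. The inner sum is $|\mathfrak K|$ if this character is trivial, and zero otherwise.

All surviving terms have the same sign. To see this, put $s_0=(2\rho_I)(-1)\in Z(\hat I)^\Gamma$, where $2\rho_I$ is the sum of the positive roots of $I$. Since $\beta^\vee$ is central in $I$, the element $s_0$ defines an element of $\mathfrak K$. By the definition of the Kottwitz sign, twisting $I_{\Q_v}$ by $\tilde\alpha_v$ multiplies its sign by $\langle\tilde\alpha_v,s_0\rangle$. So, when $\alpha_{\gamma',\delta'}$ is trivial, $e(\gamma',\delta')=e(I_\R)\mu'(s_0)$, which does not depend on $(\gamma',\delta')$.

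Finally, the pair $(\gamma,\delta)$ survives. For it, $\tilde\alpha_v$ is trivial for $v\neq p$, and $\tilde\alpha_p$ is the restriction of $\mu'$. Also $\Orb_\gamma(f^p)\TO_\delta(\phi_p)>0$. Hence \eqref{eq:final} is non-zero, while $N(f^p)\leq(q^{m/2}+1)^2$. Since $k$ was arbitrary, this completes the proof of Theorem \ref{thm:B}.\qed

\end{document}
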